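\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\PP}{\mathcal{P}_1}
\newcommand{\Bun}{\mathfrak{Bun}^{\nabla}_G}
\newcommand{\Trans}{\mathrm{Trans}_G}
\newcommand{\Tor}{G\text{-}\mathrm{Tor}}
\newcommand{\eps}{\epsilon}

\title{Transport Functors beyond Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf identified principal bundles with connection, for a Lie group and over a manifold, with transport functors on the groupoid of thin homotopy classes of paths. We prove this equivalence over every diffeological space and for every diffeological group in which smooth curves cannot jump, in particular for every Hausdorff one. An example shows that it is false for general diffeological groups. We also prove that the groupoid is optimal: if two smooth paths in a manifold have the same parallel transport for all connections with a fixed non-solvable Lie algebra, then they are related by a thin homotopy of class $C^\infty$. Both theorems rest on a smooth contraction of tree-like loops.
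\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A connection on a principal bundle can be recovered from its parallel transport. This idea goes back to Kobayashi \cite{Kob}, and was carried out for based loops by Barrett \cite{Bar} and by Caetano and Picken \cite{CP}. Schreiber and Waldorf gave it the form of an equivalence of categories
\begin{equation}\label{eq:SW}
\Bun(M)\cong \Trans(M)
\end{equation}
for a Lie group $G$ and a smooth manifold $M$ \cite[Theorem 5.4]{SW}. On the left are principal $G$-bundles with connection. On the right are transport functors, that is, functors $\PP(M)\to\Tor$ with smooth Wilson lines. The morphisms of the path groupoid $\PP(M)$ are smooth paths modulo \emph{thin homotopies}, which are smooth homotopies of rank at most one.

Later work has allowed more general bases: diffeological spaces, for abelian Lie groups \cite{Wal}, and stacks, for all Lie groups \cite{CLW}. There is also a version for one-dimensional field theories \cite{BP}. In these results the structure group is a Lie group, and invariance under thin homotopies holds because the curvature form pulls back to zero.

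Bundles and connections make sense for every diffeological group \cite{IZ}, but in this generality one has no curvature form to work with. Mann \cite{Man} has recently proved a reconstruction theorem for arbitrary diffeological bases and groups by giving up thin homotopy. He uses the finer relation of \emph{retrace equivalence}, which permits only finitely many reparameterizations and cancellations. He records as unknown whether there is a diffeological notion of thin homotopy under which the holonomy of every diffeological connection is invariant.

One may also ask whether \eqref{eq:SW} holds for a coarser relation than thin homotopy. Tlas \cite{Tla} proved that loops with the same holonomy for a semisimple group are related by a homotopy of rank at most one and of class $C^1$; see also \cite{Men,BL}. The groupoid $\PP(M)$, however, is defined by homotopies of class $C^\infty$, and we know of no earlier proof that these suffice.

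\medskip

Here we address both questions. Call a diffeological space \emph{jump-free} if no non-constant step function is a smooth curve in it. Infinite-dimensional Lie groups, diffeomorphism groups of manifolds, Hausdorff topological groups and irrational tori are all jump-free, and so are their subgroups. Our main result (Theorem \ref{th:main}) is that parallel transport is an equivalence
\begin{equation*}
\Bun(X)\cong\Trans(X)
\end{equation*}
for every diffeological space $X$ and every jump-free diffeological group $G$. The functors on the right are defined on thin homotopy classes, as in \eqref{eq:SW}. The statement without any hypothesis on $G$ is false: it fails over every manifold of dimension at least two, for a group with two elements (Theorem \ref{th:counter}). So Mann's question has a positive answer for jump-free groups. For arbitrary groups the answer is negative, as long as the notion of thin homotopy is to be the usual one on the plane.

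The second result (Theorem \ref{th:separate}) raises the homotopy in Tlas's theorem from $C^1$ to $C^\infty$. Connections with values in a Lie algebra $\mathfrak g$ separate the morphisms of $\PP(M)$, for $\dim M\geq2$, if and only if $\mathfrak g$ is not solvable. For such $\mathfrak g$ this determines all relations between paths for which \eqref{eq:SW} holds (Corollary \ref{co:range}).

\medskip

The common source of these results is a statement about loops in $\R^n$ that are tree-like in the sense of Hambly and Lyons \cite{HL}. We show that a smooth tree-like loop has a smooth thin contraction inside its own image, and that it is connected to the constant loop by two smooth limits of retrace equivalences (Theorem \ref{th:contract}). The idea of cutting such a loop into arcs that cancel in pairs is taken from \cite{Tla}, and Meneses \cite{Men} suggested that thin homotopies should be limits of retracings. The new ingredient is quantitative. We choose the arcs so that their lengths decay faster than every power of their index, by a polynomial approximation argument of the kind used by Yomdin for near-critical values \cite{Yom}. The required homotopies can then be written as series that converge with all derivatives.

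\medskip

Section \ref{sec:paths} sets up the two relations between paths and introduces jump-free spaces. Tree-like loops are contracted in Section \ref{sec:tree}, and the main theorem is deduced in Section \ref{sec:transport}. Section \ref{sec:examples} contains the case of Lie groups and the counterexample. In Section \ref{sec:optimal} we show that the path groupoid is optimal, and Section \ref{sec:further} lists what remains open. Two technical lemmata are proved in the appendix.

\section{Paths and jump-free Spaces}\label{sec:paths}

We fix our conventions for paths in a diffeological space, and then introduce the condition that will be imposed on structure groups. For diffeological spaces and their plots we refer to \cite{IZ}. Manifolds and Lie groups are finite-dimensional unless stated otherwise.

\subsection{The Path Groupoid of a diffeological Space}

A \emph{curve} in $X$ is a smooth map $\R\to X$. A \emph{path} $\gamma:x\to y$ is a curve with sitting instants: for some $\eps>0$ it equals $x$ on $(-\infty,\eps)$ and $y$ on $(1-\eps,\infty)$. Paths form a diffeological space $PX$. Its plots are the families $\gamma_u$ for which $\gamma_u(t)$ is smooth in $(u,t)$ and $\eps$ can be chosen locally uniformly in $u$. The subspace of paths from $x$ to $y$ is $P_{x,y}X$. We write $\gamma_2*\gamma_1$ for the concatenation that runs through $\gamma_1$ first, $\gamma^{-1}$ for the reversed path, and $\id_x$ for the constant path. Concatenation and reversal are smooth.

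Fix a non-decreasing path $\beta:0\to1$ in $\R$ with $\beta(1-t)=1-\beta(t)$. For a curve $c$ and $a,b\in\R$ we define the path
\begin{equation*}
c[a,b](t):=c\big(a+(b-a)\beta(t)\big).
\end{equation*}

\begin{definition}
\emph{Retrace equivalence} is the smallest equivalence relation $\approx$ on $PX$ that is compatible with concatenation and satisfies:
\begin{enumerate}
\item[(R1)] $c\circ a\approx c\circ a'$ for every curve $c$ and all non-decreasing paths $a,a'$ in $\R$ with the same end points.
\item[(R2)] $\gamma^{-1}*\gamma\approx\id_x$ for every path $\gamma:x\to y$.
\end{enumerate}
\end{definition}

Due to its sitting instants, every path $\gamma$ equals $\gamma\circ a$ for some non-decreasing path $a:0\to1$. Thus (R1) gives invariance under monotone reparameterizations, the associativity and unit laws, and the rule $c[b,d]*c[a,b]\approx c[a,d]$ for $a\leq b\leq d$. Retrace classes therefore form a groupoid. Smooth maps preserve retrace equivalence.

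\begin{definition}[\cite{Wal}]
A smooth map $h:\R^2\to X$ has \emph{rank at most one} if it is locally of the form $c\circ k$, where $c:V\to X$ is a plot and $k$ is a smooth map into $V$ whose differential has rank at most one. It is a \emph{thin homotopy} between paths $\gamma_0,\gamma_1:x\to y$ if, in addition, for some $\eps>0$,
\begin{align*}
h(s,t)&=\gamma_0(t)\ \text{ for }s<\eps, & h(s,t)&=\gamma_1(t)\ \text{ for }s>1-\eps,\\
h(s,t)&=x\ \text{ for }t<\eps, & h(s,t)&=y\ \text{ for }t>1-\eps.
\end{align*}
\end{definition}

Thin homotopies can be glued along their sitting instants, so they define an equivalence relation $\sim$ that is compatible with concatenation. If $c$ is a curve and $a,a'$ are any paths in $\R$ with the same end points, then
\begin{equation}\label{eq:linear}
c\circ a\sim c\circ a'
\end{equation}
by the homotopy $c\big((1-\beta(s))a(t)+\beta(s)a'(t)\big)$. Both (R1) and (R2) are of this form. Hence $\gamma\approx\gamma'$ implies $\gamma\sim\gamma'$, and thin homotopy classes are the morphisms of a groupoid $\PP(X)$, the \emph{path groupoid}.

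For a manifold this is the groupoid of \cite{SW}. Plots of paths are not required there to have uniform sitting instants. This does not change which functions of thin homotopy classes are smooth, since $\gamma\mapsto\gamma\circ\beta$ makes the sitting instants uniform.

\subsection{Spaces without Jumps}

\begin{definition}
A diffeological space $Y$ is \emph{jump-free} if every curve in $Y$ that is constant on $(-\infty,1)$ and constant on $[1,\infty)$ is constant.
\end{definition}

The following spaces are jump-free.
\begin{itemize}
\item[a)] Every space whose plots are continuous for some topology with closed points. This covers all Lie groups modelled on Hausdorff locally convex spaces, regular or not. It also covers every Hausdorff topological group, with the continuous maps as plots.
\item[b)] Every space whose points are separated by smooth maps into jump-free spaces. This covers subgroups and products of jump-free groups, groups of smooth maps into them, and the diffeomorphism group of any jump-free space.
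\item[c)] The quotient of a Lie group by a countable normal subgroup, for instance $\R/(\Z+\sqrt2\,\Z)$. Indeed, a step function lifts near $1$ to a smooth curve in the Lie group. The lift has countable image, so it is constant.
\end{itemize}
A set with at least two points and the \emph{coarse} diffeology, in which all maps are plots, is not jump-free.

\section{Tree-like Loops}\label{sec:tree}

In this section $\gamma$ is a path in $\R^n$ from a point $o$ to itself. For a closed interval $I\subset[0,1]$ we denote by $\ell(I)$ the length of $\gamma|_I$. Constants $C$ may depend on $\gamma$ and on parameters such as $k$ and $\eps$, but never on an interval, on an index $i$ or $j$, or on the threshold $\delta$ used below.

\subsection{Height Functions}

\begin{definition}[\cite{HL}]
The loop $\gamma$ is \emph{tree-like} if it has a \emph{height function}: a continuous function $\eta:[0,1]\to[0,\infty)$ with $\eta(0)=\eta(1)=0$ and
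\begin{equation}\label{eq:height}
|\gamma(t)-\gamma(s)|\leq\eta(s)+\eta(t)-2\min_{[s,t]}\eta\qquad\text{for all }s\leq t.
\end{equation}
\end{definition}

We use two known results. The theorem of Hambly and Lyons \cite{HL} says that a continuous path of bounded variation in $\R^n$ is tree-like if and only if all its iterated integrals
\begin{equation*}
\int_{0<t_1<\dots<t_k<1}\mathrm d\gamma^{i_1}(t_1)\cdots\mathrm d\gamma^{i_k}(t_k),\qquad k\geq1,
\end{equation*}
vanish. By \cite[Proposition 4.3]{SW}, the parallel transport of a 1-form on a manifold with values in the Lie algebra of a Lie group is invariant under thin homotopies.

\begin{lemma}\label{le:HL}
If $\gamma$ has trivial holonomy for all $\mathfrak{sl}_N(\R)$-valued 1-forms on $\R^n$ and all $N$, then it is tree-like. In particular, $\gamma$ is tree-like if $\gamma\sim\id_o$.
\end{lemma}

\begin{proof}
Let $E_{p,q}$ be the matrix units, and take $\omega=-\sum_{j=1}^kE_{j+1,j}\,\mathrm dx^{i_j}$. The holonomy is the value $g(1)$ of the solution of $g'=-\omega(\gamma')g$ with $g(0)=1$. Its entry $(k+1,1)$ is the iterated integral above.
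\end{proof}

\begin{lemma}\label{le:normal}
A tree-like loop has a height function $\eta$ with $|\eta(t)-\eta(s)|\leq\ell([s,t])$ for all $s\leq t$.
\end{lemma}

The proof is in Appendix \ref{app:normal}. For the rest of this section, $\gamma$ is tree-like and $\eta$ is such a height function.

\subsection{Cutting a Loop into Arcs}

Assume that $\gamma$ is not constant. A closed interval $I\subset[0,1]$ is called \emph{regular} if there is a vector $v\neq0$ with $|\gamma'(t)-v|\leq|v|/2$ for all $t\in I$. On a regular interval $\gamma$ is injective, and its speed varies by a factor of at most $3$. Subintervals of regular intervals are regular. The following count is proved in Appendix \ref{app:count}.

\begin{lemma}\label{le:count}
For every $\eps>0$ there is $C$ such that, for $0<\delta\leq1$, at most $C\delta^{-\eps}$ dyadic intervals $I\subset[0,1]$ are non-regular and satisfy $\ell(I)\geq\delta$.
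\end{lemma}

We cut $\gamma$ at a set of heights. Let $K$ be a compact subset of $[0,\max\eta]$ that contains both end points. A \emph{gap} is a bounded component $U$ of $\R\setminus K$. A \emph{crossing} of $U$ is the closure of a component of $\eta^{-1}(U)$. Different crossings have disjoint interiors.

\begin{proposition}\label{pr:arcs}
The set $K$ can be chosen such that:
\begin{enumerate}
\item[(a)] Every crossing $I$ of a gap $U$ is regular, and $\eta$ maps it homeomorphically onto $\overline U$ with $|\eta'|=|\gamma'|$. In particular, $\ell(I)=|U|$.
\item[(b)] $\gamma'=0$ almost everywhere outside the crossings.
\item[(c)] The crossings form an infinite sequence $I_1,I_2,\dots$ whose lengths $\ell_i:=\ell(I_i)$ are non-increasing and satisfy $i\leq C\ell_i^{-\eps}$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maximal regular dyadic intervals have disjoint interiors, and their union is $\{\gamma'\neq0\}$. This is a non-empty open subset of $(0,1)$, so there are infinitely many of them. Let $W$ be one.

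For $s<u<t$ in $W$ we have $\eta(u)\leq y:=\max(\eta(s),\eta(t))$. Otherwise the two ends of the component of $\{\eta>y\}$ that contains $u$ would lie in $W$, and would have the same image under $\gamma$ by \eqref{eq:height}. Also by \eqref{eq:height}, $\eta$ is not constant on any subinterval of $W$. So the minimum point of $\eta|_W$ divides $W$ into at most two \emph{pieces}, on which $\eta$ is strictly monotone. On a piece, \eqref{eq:height} reads $|\gamma(t)-\gamma(s)|\leq|\eta(t)-\eta(s)|$. Summing over partitions and using Lemma \ref{le:normal} gives $|\eta(t)-\eta(s)|=\ell([s,t])$. Thus $\eta$ is smooth on each piece, with $|\eta'|=|\gamma'|>0$.

Let $Z$ be the complement in $[0,1]$ of the interiors of all pieces, and put $K:=\eta(Z)$. This compact set contains $0$ and $\max\eta$. Each crossing lies in a single piece, which proves (a).

For $0<\delta\leq1$, bisect $[0,1]$ repeatedly, stopping at an interval $I$ when it is regular or $\ell(I)<\delta$. By Lemma \ref{le:count} the resulting partition has $m\leq C\delta^{-\eps}$ members. It contains every maximal regular dyadic interval with $\ell\geq\delta$. A regular member meets $Z$ in at most three points, and on any other member $\eta$ varies by less than $\delta$. Hence $K$ is covered by $3m$ sets of diameter less than $\delta$.

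It follows that $K$ has measure zero. This proves (b), and shows that every piece contains a crossing. It also follows that at most $3m$ gaps have length at least $\delta$, since their left end points lie in different sets of the cover. Each of these gaps is crossed at most $2m$ times, because each of its crossings lies in a regular member of the partition. So at most $6m^2$ crossings have $\ell\geq\delta$. As $\eps$ is arbitrary, (c) follows.
\end{proof}

By (c), the series $\sum_i\ell_i^{\,\eps}$ converges for every $\eps>0$. Therefore
\begin{equation}\label{eq:tail}
\sum_{i\geq j}\ell_i\leq\ell_j^{\,1-\eps}\sum_i\ell_i^{\,\eps}\leq C\ell_j^{\,1-\eps}\qquad(0<\eps<1).
\end{equation}

\paragraph*{Estimates for the Arcs.}
We call a sequence $f_i$ of smooth functions \emph{moderate} if $\|f_i\|_{C^k}\leq C\ell_i^{-\eps}$, and \emph{small} if $\|f_i\|_{C^k}\leq C\ell_i^{\,1-\eps}$, in both cases for all $k$ and all $0<\eps<1$. Sums, products and composites of moderate sequences are moderate. If $f_i$ is small and $g_i$ is moderate, then $f_i\circ g_i$ is small by the chain rule. The series of a small sequence converges absolutely in every $C^k$-norm.

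For an interval $J=[a,b]$ with $a<b$ we put $\beta_J(t):=\beta((t-a)/(b-a))$. If $|J_i|^{-1}\leq Ci^2$, then $\beta_{J_i}$ is moderate by Proposition \ref{pr:arcs}~(c).

For $I=[a,b]\subset[0,1]$ we put $\gamma_I(r):=\gamma(a+(b-a)r)-\gamma(a)$, where $r\in[0,1]$. In the supremum norm, $\|\gamma_I\|\leq\ell(I)$ and $\|\gamma_I^{(N)}\|\leq\|\gamma^{(N)}\|$. We apply the interpolation inequality
\begin{equation*}
\|f^{(k)}\|\leq C\big(\|f\|+\|f\|^{1-k/N}\|f^{(N)}\|^{k/N}\big),\qquad k<N,
\end{equation*}
for functions on $[0,1]$, with $N$ large. It gives
\begin{equation}\label{eq:interp}
\|\gamma_I\|_{C^k}\leq C\,\ell(I)^{1-\eps}\qquad\text{for all }I.
\end{equation}

In particular, $v_i:=\gamma_{I_i}'/\ell_i$ is moderate. Since $I_i$ is regular and $\int_0^1|v_i|=1$, we have $\frac13\leq|v_i|\leq3$. So the diffeomorphisms $\sigma_i(r):=\int_0^r|v_i|$ of $[0,1]$ are moderate, and so are their inverses. We define
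\begin{equation*}
t_i(r):=\min I_i+|I_i|\,\sigma_i^{-1}(r)
\quad\text{ and }\quad
e_i(r):=\gamma(t_i(r))-\gamma(t_i(0)).
\end{equation*}
Thus $e_i=\gamma_{I_i}\circ\sigma_i^{-1}$ is the $i$-th arc, parameterized with constant speed and translated to start at $0$. The sequence $e_i$ is small.

\paragraph*{Pairing the Arcs.}
Let $E$ be the set of indices $i$ for which $\eta$ increases on $I_i$. Let $U=(y,y')$ be a gap and $V$ a component of $\{\eta>y\}$. The interval $V$ begins with an increasing crossing $I_i$ of $U$ and ends with a decreasing one, which we call $I_{i'}$. Every crossing of $U$ has an end point of height $y$. So there is no further crossing of $U$ in $V$, and $\eta\geq y'$ between $I_i$ and $I_{i'}$. We write $V_i:=V$ and $U_i:=U$.

The map $i\mapsto i'$ is a bijection from $E$ to $\N\setminus E$, and $\ell_{i'}=\ell_i$. By \eqref{eq:height} we have $\gamma(t_{i'}(r))=\gamma(t_i(1-r))$, that is,
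\begin{equation}\label{eq:pair}
e_{i'}(r)=e_i(1-r)-e_i(1).
\end{equation}
Components of superlevel sets are disjoint or nested. For distinct $i,k\in E$ we therefore have:
\begin{enumerate}
\item[(N)] $V_i$ and $V_k$ are disjoint, or one is properly contained in the other. If $V_k\subset V_i$, then $V_k$ lies between $I_i$ and $I_{i'}$, and $U_k$ lies above $U_i$.
\end{enumerate}

\subsection{Contracting a tree-like Loop}

\begin{theorem}\label{th:contract}
Let $\gamma$ be a tree-like loop at $o$ in $\R^n$. There are a loop $\gamma_\infty$ and curves $s\mapsto A_s$ and $s\mapsto B_s$ in $P_{o,o}\R^n$ such that:
\begin{enumerate}
\item[(a)] $A_s\approx\gamma$ for $s<1$, and $A_s=\gamma_\infty$ for $s\geq1$.
\item[(b)] $B_s\approx\id_o$ for $s<1$, and $B_s=\gamma_\infty$ for $s\geq1$.
\end{enumerate}
Moreover, there is a thin homotopy between $\gamma$ and $\id_o$ that takes its values in the image of $\gamma$.
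\end{theorem}

We may assume that $\gamma$ is not constant. The proof has three steps: we construct $A$, then $B$, and finally the thin homotopy.

Twice we will need to realize a linear order $\prec$ on a subset of $\N$ by intervals. To the index $i$ we assign the middle third of the interval of length $1/(4i^2)$ that starts at $\frac14+\sum_{k\prec i}1/(4k^2)$. These closed intervals lie in $[\frac14,\frac34]$ and are arranged according to $\prec$. The $i$-th one has length $1/(12i^2)$, and at least this distance from all others. We call them the \emph{standard intervals} of the order.

Let $J_i$ be the standard intervals for the order in which the crossings $I_i$ lie in $[0,1]$. Further, put $\chi_j:=\beta_{[1-1/j,\,1-1/(j+1)]}$. Both $\beta_{J_j}$ and $\chi_j$ are moderate.

\paragraph*{Step 1: Moving the Arcs to standard Intervals.}
Let $j\geq0$. Removing the interiors of $I_1,\dots,I_j$ from $[0,1]$ leaves $j+1$ closed intervals $R$, some of which may be points. Removing the interiors of $J_1,\dots,J_j$ leaves $j+1$ closed intervals $S$, of length at least $1/(12j^2)$ if $j\geq1$. We match the intervals $R$ and $S$ from left to right, and define
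\begin{equation*}
a_j:=t_i\circ\beta_{J_i}\ \text{ on }J_i\ \ (i\leq j),
\qquad
a_j:=\min R+|R|\,\beta_S\ \text{ on }S.
\end{equation*}
This is a non-decreasing path from $0$ to $1$ in $\R$, and $a_0=\beta$. The sitting instants of the $a_j$ are uniform in $j$, because the first and the last interval $S$ have length at least $\frac14$. Put
\begin{equation*}
D_j(s,t):=\gamma\big((1-\chi_j(s))\,a_{j-1}(t)+\chi_j(s)\,a_j(t)\big)-\gamma(a_{j-1}(t)).
\end{equation*}

We claim that $D_j$ is small. Let $R\supset I_j$ and $S\supset J_j$ be the matched intervals of stage $j-1$. Outside $S$ the paths $a_{j-1}$ and $a_j$ agree, so $D_j$ vanishes there. On $S$ we write
\begin{equation*}
a_{j-1}=\min R+|R|\,\alpha_j
\quad\text{ and }\quad
a_j=\min R+|R|\,\tilde\alpha_j
\end{equation*}
with maps $\alpha_j,\tilde\alpha_j:S\to[0,1]$. Here $\alpha_j=\beta_S$. The map $\tilde\alpha_j$ has three parts. Each is an affine function, of slope at most one, of $\sigma_j^{-1}\circ\beta_{J_j}$ or of $\beta_{S'}$ for an interval $S'$ of stage $j$. So $\alpha_j$ and $\tilde\alpha_j$ are moderate. By Proposition \ref{pr:arcs}~(b) we have $\ell(R)\leq\sum_{i\geq j}\ell_i$. Thus \eqref{eq:tail} and \eqref{eq:interp} show that $\gamma_R$, as a sequence in $j$, is small. On $\R\times S$ we have
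\begin{equation*}
D_j=\gamma_R\circ\big((1-\chi_j)\alpha_j+\chi_j\tilde\alpha_j\big)-\gamma_R\circ\alpha_j,
\end{equation*}
which proves the claim.

Consequently,
\begin{equation*}
A_s(t):=\gamma(\beta(t))+\sum_{j\geq1}D_j(s,t)
\end{equation*}
is smooth on $\R^2$, and defines a curve in $P_{o,o}\R^n$. For $s\leq0$ it is $\gamma\circ\beta$. For $1-1/j\leq s\leq1-1/(j+1)$ the series telescopes to
\begin{equation}\label{eq:telescope}
A_s=\gamma\circ\big((1-\chi_j(s))a_{j-1}+\chi_j(s)a_j\big),
\end{equation}
so that $A_s\approx\gamma$ by (R1). For $s\geq1$ it is the loop $\gamma_\infty:=\lim_j\gamma\circ a_j$. This proves (a).

\paragraph*{Step 2: Adding the Arcs Pair by Pair.}
The difference $\gamma\circ a_j-o-\sum_{i\leq j}e_i\circ\beta_{J_i}$ vanishes at $0$ and is constant on $J_1,\dots,J_j$. Its total variation is $\sum_R\ell(R)=\sum_{i>j}\ell_i$, which tends to zero. Hence $\gamma_\infty=o+\sum_ie_i\circ\beta_{J_i}$.

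For $i\in E$ put $p_i:=\beta_{J_i}-\beta_{J_{i'}}$. This function rises from $0$ to $1$ on $J_i$ and falls back on $J_{i'}$. It vanishes outside the convex hull $\hat J_i$ of $J_i\cup J_{i'}$. The sequence $p_i$ is moderate, because $\ell_{i'}=\ell_i$. At every point, $\beta_{J_{i'}}=0$ or $\beta_{J_i}=1$, so \eqref{eq:pair} gives
\begin{equation}\label{eq:standard}
\gamma_\infty=o+\sum_{i\in E}e_i\circ p_i.
\end{equation}
The intervals $J_i$ are ordered like the crossings, and so (N) translates into:
\begin{enumerate}
\item[(N$'$)] If $V_i$ and $V_k$ are disjoint, so are $\hat J_i$ and $\hat J_k$. If $V_k\subsetneq V_i$, then $\hat J_k$ lies between $J_i$ and $J_{i'}$, and in particular $p_i=1$ on $\hat J_k$.
\end{enumerate}

We define
\begin{equation*}
B_s(t):=o+\sum_{i\in E}e_i\big(\chi_i(s)\,p_i(t)\big).
\end{equation*}
The terms are small and vanish for $t\notin[\frac14,\frac34]$, so $B$ is a curve in $P_{o,o}\R^n$. For $s\geq1$ it equals $\gamma_\infty$.

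For $s<1$ the loop $\lambda:=B_s$ is a finite sum. Among the indices that occur, choose $i$ with $V_i$ minimal under inclusion, and write $J_i=[a,b]$ and $J_{i'}=[a',b']$. By (N$'$) all other terms are constant on $[a,b']$. So $\lambda[b,a']$ is constant, and $\lambda[a',b']=\lambda[a,b]^{-1}$ by the symmetry of $\beta$. Therefore $\lambda\approx\lambda[b',1]*\lambda[0,a]$, and this is retrace equivalent to the sum with the $i$-th term omitted. By induction $B_s\approx\id_o$. This proves (b).

\paragraph*{Step 3: The thin Contraction.}
We label each gap $U$ by the least $i\in E$ with $U_i=U$, and order the gaps by height. Let $T_U$ be the standard intervals of this order, and put $q_i:=\beta_{T_{U_i}}$ for $i\in E$. Since $|T_{U_i}|\geq1/(12i^2)$, this sequence is moderate. Hence
\begin{equation*}
h(s,t):=o+\sum_{i\in E}e_i\big(z_i(s,t)\big),\qquad z_i(s,t):=q_i(s)\,p_i(t),
\end{equation*}
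is smooth and can be differentiated term by term. It equals $o$ for $s\leq\frac14$ and for $t\notin[\frac14,\frac34]$, and it equals $\gamma_\infty(t)$ for $s\geq\frac34$.

Fix $(s,t)$ and let $\Lambda:=\{i\in E: z_i(s,t)>0\}$. By (N$'$), the intervals $V_i$ with $i\in\Lambda$ are pairwise nested. If $k\in\Lambda$ and $V_k\subsetneq V_i$, then $p_i(t)=1$ by (N$'$). Also $q_i(s)=1$, because $q_k(s)>0$ and $U_i$ lies below $U_k$. Thus
\begin{equation}\label{eq:chain}
k\in\Lambda\ \text{ and }\ V_k\subsetneq V_i\quad\Longrightarrow\quad z_i(s,t)=1.
\end{equation}
So at most one of the numbers $z_i(s,t)$ lies strictly between $0$ and $1$. The differential of $z_i$ vanishes where $z_i$ takes one of its extreme values $0$ and $1$. Hence at most one term contributes to $\mathrm dh$ at $(s,t)$, and $h$ has rank at most one.

Next we show that $h(s,t)$ lies in the image of $\gamma$. If $\Lambda$ is empty, it equals $o$. For $k\in\Lambda$ choose $u_k\in J_k$ with $p_k(u_k)=z_k(s,t)$. By (N$'$) we have $p_i(u_k)=1$ if $V_k\subsetneq V_i$, and $p_i(u_k)=0$ for all other $i\neq k$. So \eqref{eq:standard} and \eqref{eq:chain} give
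\begin{equation*}
\gamma_\infty(u_k)=o+\sum_{i\in\Lambda,\ V_i\supset V_k}e_i\big(z_i(s,t)\big).
\end{equation*}
Every finite subset of $\Lambda$ is contained in one of these ranges of summation. By absolute convergence, $h(s,t)$ is in the closure of the image of $\gamma_\infty$. That closure is contained in the compact image of $\gamma$, since $\gamma_\infty=\lim\gamma\circ a_j$.

Finally, the map $(s,t)\mapsto A_s(t)$ takes its values in the image of $\gamma$. It has rank at most one: for $s<1$ by \eqref{eq:telescope}, and for $s\geq1$ because $\partial_sA=0$ there. So $A_{2s}(t)$ is a thin homotopy between $\gamma\circ\beta$ and $\gamma_\infty$. Together with \eqref{eq:linear} and $h$ we obtain
\begin{equation*}
\gamma\sim\gamma\circ\beta\sim\gamma_\infty\sim\id_o
\end{equation*}
inside the image of $\gamma$. This completes the proof of Theorem \ref{th:contract}.\hfill$\square$

\section{Connections and Transport Functors}\label{sec:transport}

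We first show that a smooth function of paths cannot distinguish thin homotopic paths unless it distinguishes retrace equivalent ones. Applied to parallel transport, this gives the main theorem.

\subsection{Invariance under thin Homotopies}

\begin{theorem}\label{th:invariance}
Let $X$ be a diffeological space, and let $f:P_{x,y}X\to Y$ be a smooth map into a jump-free space. If $f$ is constant on retrace classes, then it is constant on thin homotopy classes.
\end{theorem}

\begin{proof}
Let $h$ be a thin homotopy between $\gamma_0$ and $\gamma_1$. Subdivide $[0,1]^2$ by a grid so fine that, near each closed square, $h=c\circ k$ with a plot $c$ and a map $k$ of rank at most one. Since an open ball is diffeomorphic to $\R^n$, we can arrange that $c$ is defined on $\R^n$.

Consider the monotone edge paths from $(0,0)$ to $(1,1)$, with each edge parameterized by $\beta$. The images under $h$ of the two outermost ones are retrace equivalent to $\gamma_0$ and $\gamma_1$. One passes from the first to the second by moving across one square at a time. So it suffices to prove $f(h\circ\nu)=f(h\circ\nu')$ for edge paths $\nu$ and $\nu'$ that differ by a single square $Q$. For suitable paths $\nu_1,\nu_2$ and a boundary loop $\lambda$ of $Q$ we have
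\begin{equation*}
\nu\approx\nu_2*\nu_1\quad\text{ and }\quad\nu'\approx\nu_2*\lambda*\nu_1.
\end{equation*}
Write $h=c\circ k$ near $Q$, put $o:=k(\lambda(0))$, and define
\begin{equation*}
\varphi:P_{o,o}\R^n\to Y,\qquad\varphi(\mu):=f\big((h\circ\nu_2)*(c\circ\mu)*(h\circ\nu_1)\big).
\end{equation*}
This map is smooth and constant on retrace classes. We have to show $\varphi(\gamma)=\varphi(\id_o)$ for $\gamma:=k\circ\lambda$.

Contracting $\lambda$ inside $Q$ and applying $k$ shows $\gamma\sim\id_o$. By Lemma \ref{le:HL}, $\gamma$ is tree-like. Let $A$ and $B$ be as in Theorem \ref{th:contract}. The curves $\varphi(A_s)$ and $\varphi(B_s)$ in $Y$ are constant on $(-\infty,1)$ and on $[1,\infty)$, and hence constant. Thus $\varphi(\gamma)=\varphi(\gamma_\infty)=\varphi(\id_o)$.
\end{proof}

\subsection{Principal Bundles with Connection}

Let $G$ be a diffeological group. A \emph{principal $G$-bundle} is a smooth map $\pi:P\to X$ with a smooth, fibre-preserving right action of $G$, subject to two conditions: plots of $X$ lift locally to $P$, and $(p,g)\mapsto(p,pg)$ is a diffeomorphism $P\times G\to P\times_XP$. We write $p^{-1}q$ for the element $g$ with $q=pg$. Principal bundles over a point, with equivariant maps, form the category $\Tor$.

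We use the notion of connection due to Iglesias-Zemmour \cite[Art.~8.32]{IZ}, phrased in terms of its horizontal curves.

\begin{definition}\label{de:connection}
A \emph{connection} on $P$ is a set of curves in $P$, called \emph{horizontal}, such that:
\begin{enumerate}
\item[(C1)] For every curve $c$ in $X$ and every $p\in P_{c(0)}$ there is exactly one horizontal lift $c^{\,p}$ of $c$ with $c^{\,p}(0)=p$.
\item[(C2)] If $c_u(t)$ is smooth in $(u,t)$ and $p_u\in P_{c_u(0)}$ is smooth in $u$, then $c_u^{\,p_u}(t)$ is smooth in $(u,t)$.
\item[(C3)] If $\tilde c$ is horizontal, then so are $\tilde c\cdot g$ and $\tilde c\circ a$, for all $g\in G$ and all smooth $a:\R\to\R$.
\end{enumerate}
The morphisms of the category $\Bun(X)$ of bundles with connection are the smooth equivariant maps over $X$ that preserve horizontal curves.
\end{definition}

By \cite[Theorem 3.12]{SW}, the next definition agrees with the original one when $X$ is a manifold and $G$ is a Lie group.

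\begin{definition}
A \emph{transport functor} is a functor $F:\PP(X)\to\Tor$ whose Wilson lines
\begin{equation*}
P_{x,y}X\to G,\qquad\gamma\mapsto q^{-1}F(\gamma)(p),
\end{equation*}
are smooth for all $x,y\in X$, $p\in F(x)$ and $q\in F(y)$. Transport functors and all natural transformations form the category $\Trans(X)$.
\end{definition}

Given a connection, the parallel transport along $\gamma:x\to y$ is the map $\tau_\gamma:P_x\to P_y$ with $\tau_\gamma(p):=\gamma^p(1)$. It is equivariant by (C3) and jointly smooth in $(\gamma,p)$ by (C2).

\begin{lemma}\label{le:retrace}
We have $\tau_{\id_x}=\id$ and $\tau_{\gamma_2*\gamma_1}=\tau_{\gamma_2}\circ\tau_{\gamma_1}$, and $\tau_\gamma$ depends only on the retrace class of $\gamma$.
\end{lemma}

\begin{proof}
For a horizontal lift $\tilde c$ of a curve $c$ and a path $a$ in $\R$, axiom (C3) gives
\begin{equation}\label{eq:lift}
\tau_{c\circ a}\big(\tilde c(a(0))\big)=\tilde c(a(1)).
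\end{equation}
By equivariance, $\tau_{c\circ a}$ thus depends only on $c$ and the end points of $a$, and it is the identity if these coincide. This covers constant paths, (R1) and (R2). For $c=\gamma_2*\gamma_1$, the sitting instants allow us to write $\gamma_1=c\circ a_1$ and $\gamma_2=c\circ a_2$ with non-decreasing paths $a_1:0\to\frac12$ and $a_2:\frac12\to1$. Now \eqref{eq:lift} gives the composition law.
\end{proof}

Only piecewise monotone maps $a$ are needed here. So the lemma, and with it the thin homotopy invariance proved below, also holds for the variant of (C3) used in \cite{Man}.

\begin{theorem}\label{th:main}
Let $X$ be a diffeological space and let $G$ be a jump-free diffeological group. The parallel transport of every connection is invariant under thin homotopies, and defines a transport functor $\tra_P$ with $\tra_P(x)=P_x$ and $\tra_P(\gamma)=\tau_\gamma$. The functor
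\begin{equation*}
\Bun(X)\to\Trans(X),\qquad P\mapsto\tra_P,
\end{equation*}
is a surjective equivalence of categories.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto q^{-1}\tau_\gamma(p)$ is smooth, and it is constant on retrace classes by Lemma \ref{le:retrace}. By Theorem \ref{th:invariance} it is constant on thin homotopy classes. So $\tra_P$ is a transport functor. A morphism of bundles with connection restricts on fibres to a natural transformation, and is determined by it. This gives a faithful functor.

The remainder of the proof does not use the hypothesis on $G$. It follows the familiar reconstruction from paths; compare \cite{Bar,CLW,Man}. For a plot $c$ of $X$, defined on a ball with centre $u_0$, we use the \emph{radial paths} $\rho_u(t):=c(u_0+\beta(t)(u-u_0))$. They form a plot of $PX$.

To see that the functor is full, let $\phi_x:P_x\to P'_x$ be the components of a natural transformation. They form an equivariant map $\phi:P\to P'$. Let $p_u$ be a plot of $P$ on a ball, and let $\rho_u$ be the radial paths of its projection. Then $p_u=\tau_{\rho_u}(p_{u_0})\,g(u)$ for a plot $g$ of $G$. By naturality, $\phi(p_u)=\tau'_{\rho_u}(\phi(p_{u_0}))\,g(u)$, so $\phi$ is smooth. By \eqref{eq:lift}, the horizontal curves are those of the form $t\mapsto\tau_{c[0,t]}(p)$. Hence $\phi$ preserves them.

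To see that the functor is surjective, let $F$ be a transport functor, and put $P:=\bigsqcup_xF(x)$. We declare a map into $P$ to be a plot if it is locally of the form
\begin{equation}\label{eq:plot}
u\mapsto F(\gamma_u)(p)\,g(u).
\end{equation}
Here $\gamma_u$ is a plot of $PX$ with a fixed initial point $x$, $p$ is a point of $F(x)$, and $g$ is a plot of $G$. This is a diffeology for which the projection and the action are smooth. Radial paths provide local lifts of the plots of $X$. For two plots \eqref{eq:plot} over the same plot of $X$, the quotient
\begin{equation*}
\big(F(\gamma_u)(p)\,g(u)\big)^{-1}\big(F(\gamma'_u)(p')\,g'(u)\big)
=g(u)^{-1}\cdot\big(p^{-1}F(\gamma_u^{-1}*\gamma'_u)(p')\big)\cdot g'(u)
\end{equation*}
is smooth, because its middle factor is a Wilson line. So $P$ is a principal bundle whose fibres are the torsors $F(x)$.

We call the curves $c^{\,p}(t):=F(c[0,t])(p)$ horizontal. Then (C1) holds. If $p_u$ is given by \eqref{eq:plot}, then $c_u^{\,p_u}(t)=F(c_u[0,t]*\gamma_u)(p)\,g(u)$ is again of that form, which is (C2). For a smooth map $a$, formula \eqref{eq:linear} gives
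\begin{equation*}
c[0,a(t)]\sim(c\circ a)[0,t]*c[0,a(0)].
\end{equation*}
So $c^{\,p}\circ a$ is horizontal, and together with the equivariance of $F$ this is (C3). Finally, $\tau_\gamma=F(\gamma[0,1])=F(\gamma)$, so that $\tra_P=F$.
\end{proof}

\section{Examples}\label{sec:examples}

We check that Theorem \ref{th:main} contains \eqref{eq:SW}, and then show that its hypothesis on $G$ cannot be omitted.

\subsection{Connections with and without 1-Forms}

For a Lie group $G$ and a manifold $M$, local lifts of charts are local trivializations, so our principal bundles are the usual ones. The same is true for connections.

\begin{proposition}
In this case, every connection in the sense of Definition \ref{de:connection} consists of the horizontal curves of a unique connection 1-form.
\end{proposition}

\begin{proof}
By (C3) the question is local, so let $P=\R^n\times G$. Write $(c,g_c)$ for the horizontal lift of $c$ with $g_c(0)=1$. Any curve has the form $c(t)=x+t\,w(t)$ with $w$ smooth. Let $\Phi(\mu,\lambda)$ be the value $g_{\hat c}(1)$ for the curve $\hat c(t):=x+\mu t\,w(\lambda t)$. This is smooth by (C2). By (C3) we have $\Phi(0,\lambda)=1$ and $g_c(t)=\Phi(t,t)$.

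So $g_c'(0)=\partial_\mu\Phi(0,0)$ depends only on $x$ and $v=c'(0)$. Call it $-\omega_x(v)$. The map $\omega$ is smooth by (C2) and homogeneous of degree one in $v$ by (C3). Hence it is linear in $v$. Applying (C3) to translations of $\R$ and to the action of $G$ gives $g_c'=-\omega(c')\,g_c$ at all times. This equation determines $\omega$, so the local forms patch together.
\end{proof}

For other groups, Theorem \ref{th:main} includes connections that do not come from a 1-form. Let $G$ be the additive group $\R$ with all continuous maps as plots, and define $\omega(v):=v_1^3/|v|^2$ on $\R^2$, with $\omega(0):=0$. This function is continuous, satisfies $\omega(\lambda v)=\lambda\omega(v)$ for all real $\lambda$, and is not linear. The curves $(c,g)$ with $g'=\omega(c')$ form a connection on $\R^2\times G$. Its parallel transport is thin homotopy invariant by Theorem \ref{th:main}, although the usual curvature argument is not available.

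\subsection{A Connection that detects thin Homotopies}

\begin{theorem}\label{th:counter}
Let $G=\Z/2$ with the coarse diffeology, and let $M$ be a manifold of dimension at least two. There are a connection on $M\times G$ and a loop $\gamma\sim\id$ whose holonomy is non-trivial.
\end{theorem}

\begin{proof}
In a coordinate plane of a chart, choose points $x_k$, $k\in\N$, with $|x_k|=2^{-k}$, on pairwise different rays from the origin. A \emph{$k$-passage} of a curve $c$ in $M$ is a compact interval whose end points are mapped to $x_k$ and $x_{k+1}$, in either order, and whose interior contains no preimage of any $x_j$. Different passages have disjoint interiors. By uniform continuity, a compact interval contains only finitely many $k$-passages for each $k$.

Let $n_k(c;s,t)\in\Z/2$ be the parity of the number of $k$-passages between $s$ and $t$. Fix a free ultrafilter on $\N$, and let $n(c;s,t)$ be the limit of $n_k(c;s,t)$ along it. This limit is additive and ignores finitely many $k$. We claim that
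\begin{equation}\label{eq:cocycle}
n(c;s,u)=n(c;s,t)+n(c;t,u)
\quad\text{ and }\quad
n(c\circ a;s,t)=n(c;a(s),a(t))
\end{equation}
for all $s,t,u\in\R$ and all smooth maps $a:\R\to\R$.

The first identity holds for $n_k$ unless one of $s,t,u$ is an interior point of a $k$-passage. This excludes at most three values of $k$. For the second, observe that the $k$-passages of $c\circ a$ are exactly the intervals on which $a$ runs from one end of a $k$-passage of $c$ to the other, staying in its interior in between. Suppose that neither $a(s)$ nor $a(t)$ is an interior point of a $k$-passage of $c$; this excludes at most two values of $k$. Then the number of times that $a$ runs through a given $k$-passage between $s$ and $t$ is odd if and only if that passage lies between $a(s)$ and $a(t)$. This proves \eqref{eq:cocycle}.

Call a curve $(c,g)$ in $M\times G$ horizontal if $g(t)=g(0)+n(c;0,t)$ for all $t$. Every map into $G$ is smooth, so (C1) and (C2) hold. Axiom (C3) follows from \eqref{eq:cocycle}.

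The loop is an infinite star, as in \cite{Men}. Let $J_k$ be the standard intervals for the usual order on $\N$, and put
\begin{equation*}
\gamma:=\sum_k\big(\beta_{J_{2k-1}}-\beta_{J_{2k}}\big)\,x_k.
\end{equation*}
The $C^m$-norm of the $k$-th term is $O(k^{2m}2^{-k})$, so $\gamma$ is a smooth loop. At each time, $\gamma$ and $\gamma'$ lie in a common line. Hence $\beta(s)\gamma(t)$ is a thin homotopy from the constant loop to $\gamma$. But $\gamma$ has exactly one $k$-passage for each $k$, so its holonomy is $n(\gamma;0,1)=1\neq0$.
\end{proof}

\section{Optimality of the Path Groupoid}\label{sec:optimal}

We return to a manifold $M$ and a Lie group $G$ with Lie algebra $\mathfrak g$, and ask which paths are identified by all transport functors.

We use the following theorem of Tlas \cite{Tla}. Let $H$ be a semisimple Lie group, and fix a principal $H$-bundle over $M$. A $C^1$ loop with vanishing derivative at its end points has trivial holonomy for all smooth connections on this bundle if and only if it is contractible by a $C^1$ homotopy of rank at most one. All we need is the consequence that the first condition does not depend on $H$.

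\begin{theorem}\label{th:separate}
\begin{enumerate}
\item[(a)] Suppose that $\mathfrak g$ is not solvable. Two paths $\gamma_0,\gamma_1:x\to y$ in $M$ have the same parallel transport for all connections on $M\times G$ if and only if they are thin homotopic. The thin homotopy can be chosen inside the union of their images.
\item[(b)] Suppose that $\mathfrak g$ is solvable and $\dim M\geq2$. Then there is a loop in $M$ that has trivial holonomy for all $G$-bundles with connection, but is not thin homotopic to a constant loop.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Thin homotopic paths have the same parallel transport. Conversely, suppose that $\gamma:=\gamma_1^{-1}*\gamma_0$ has trivial holonomy for all $\mathfrak g$-valued 1-forms. By Levi's theorem, $\mathfrak g$ contains a non-zero semisimple subalgebra $\mathfrak h$. Let $H$ be the corresponding connected Lie subgroup. Since $H\to G$ is injective, $\gamma$ has trivial holonomy for all connections on $M\times H$. By Tlas's theorem, the same holds for $M\times\mathrm{SL}_N(\R)$ and all $N\geq2$.

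Embed $M$ into some $\R^n$. By Lemma \ref{le:HL}, $\gamma$ is tree-like. Theorem \ref{th:contract} gives a thin homotopy $\gamma\sim\id_x$ inside the image of $\gamma$, and hence in $M$. Therefore $\gamma_0\sim\gamma_1*\gamma\sim\gamma_1$, and all homotopies involved stay in the union of the two images.

(b) The identity component $G^0$ is a solvable group, say of derived length $d$. In a coordinate ball, take two loops that run once around embedded circles meeting only in the base point. Any two elements of $\mathrm{SU}(2)$ are the holonomies of these loops for some 1-form, which may be supported near one point of each circle. Since $\mathrm{SU}(2)$ contains a free group of rank two, the two loops generate a free group of rank two in $\PP(M)$. Choose a non-trivial element of its $d$-th derived subgroup. Over the ball every bundle is trivial and holonomies lie in $G^0$. So this element has trivial holonomy for every $G$-bundle with connection.
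\end{proof}

Let $\equiv$ be an equivalence relation on each $P_{x,y}M$, compatible with concatenation and implied by retrace equivalence. Its classes form a groupoid $\mathcal P_\equiv(M)$, on which transport functors are defined as before.

\begin{corollary}\label{co:range}
Suppose that $\mathfrak g$ is not solvable. Parallel transport defines an equivalence between $\Bun(M)$ and the category of transport functors on $\mathcal P_\equiv(M)$ if and only if $\gamma_0\equiv\gamma_1$ implies $\gamma_0\sim\gamma_1$.
\end{corollary}

\begin{proof}
If parallel transport is well defined on $\mathcal P_\equiv(M)$, then $\equiv$ implies $\sim$ by Theorem \ref{th:separate}~(a). Conversely, if $\equiv$ implies $\sim$, then Theorem \ref{th:invariance} shows that the transport functors on $\mathcal P_\equiv(M)$ are exactly those on $\PP(M)$. Now apply Theorem \ref{th:main}.
\end{proof}

We also obtain a description of thin homotopy that does not mention the rank of a map.

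\begin{corollary}
The space $P_{x,y}M/{\sim}$ is Hausdorff in the finest topology that makes its plots continuous. It is the universal jump-free quotient of $P_{x,y}M/{\approx}$: every smooth map from the latter into a jump-free space factors uniquely and smoothly through it.
\end{corollary}

\begin{proof}
By Theorem \ref{th:separate}~(a), smooth maps into $\mathrm{SU}(2)$ separate its points. So it is Hausdorff and jump-free. The universal property is Theorem \ref{th:invariance}.
\end{proof}

\section{Further Topics}\label{sec:further}

\paragraph*{Structure Groupoids.}
Theorem \ref{th:invariance} uses no algebraic structure on its target. So every smooth functor from retrace classes into a diffeological groupoid with jump-free morphism spaces descends to $\PP(X)$.

\paragraph*{Groups with Jumps.}
For an arbitrary diffeological group, the proof of Theorem \ref{th:main} identifies $\Trans(X)$ with the full subcategory of $\Bun(X)$ on those connections whose parallel transport is thin homotopy invariant. By Theorem \ref{th:counter} this subcategory can be proper. We have not determined exactly for which groups it is always the whole category. In particular, we do not claim that every group with a jump gives a counterexample.

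\paragraph*{Surfaces.}
Our argument is one-dimensional, since it rests on height functions. The analogue of Theorem \ref{th:separate} for surface holonomy has been studied for piecewise linear surfaces in \cite{BL}. The smooth case is not treated here.

\appendix

\section{Postponed Proofs}

\subsection{Proof of Lemma \ref{le:normal}}\label{app:normal}

Let $\eta_0$ be any height function. For $t\in[0,1]$ and $0\leq y\leq\eta_0(t)$, let $t^-(y)$ be the last time in $[0,t]$ at which $\eta_0=y$, and let $t^+(y)$ be the first such time in $[t,1]$. Between these two times $\eta_0\geq y$. So \eqref{eq:height} allows us to define
\begin{equation*}
r_t(y):=\gamma(t^-(y))=\gamma(t^+(y)).
\end{equation*}
The function $t^-$ is increasing and $t^+$ is decreasing. Let $\eta(t)$ be the total variation of $r_t$ on $[0,\eta_0(t)]$. It is at most $\ell([0,1])$, and $\eta(0)=\eta(1)=0$.

Let $s\leq t$, let $u$ be a minimum point of $\eta_0$ on $[s,t]$, and put $m:=\eta_0(u)$. For $y\leq m$ we have $\eta_0\geq y$ on $[s^-(y),t^+(y)]$. By \eqref{eq:height}, the maps $r_s$, $r_u$ and $r_t$ agree on $[0,m]$. Hence $\eta(t)-\eta(u)$ is the variation of $r_t$ on $[m,\eta_0(t)]$. On this interval $r_t$ runs from $\gamma(u)$ to $\gamma(t)$, and $t^-$ takes its values in $[u,t]$. Therefore
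\begin{equation*}
|\gamma(t)-\gamma(u)|\leq\eta(t)-\eta(u)\leq\ell([u,t]).
\end{equation*}
The same argument with $s^+$ gives
\begin{equation*}
|\gamma(s)-\gamma(u)|\leq\eta(s)-\eta(u)\leq\ell([s,u]).
\end{equation*}
The upper bounds imply $|\eta(t)-\eta(s)|\leq\ell([s,t])$, so that $\eta$ is continuous. Adding the lower bounds and using $\eta(u)\geq\min_{[s,t]}\eta$ gives \eqref{eq:height} for $\eta$.\hfill$\square$

\subsection{Proof of Lemma \ref{le:count}}\label{app:count}

Fix $N>1/\eps$, and choose $L$ with $(1+1/L)^N-1\leq\frac14$. By Taylor's theorem there is a dyadic length $\rho\leq1$ with $1/\rho\leq C\delta^{-1/N}$ and the following property. On each dyadic interval $Q$ of length $\rho$ there is an $\R^n$-valued polynomial $\Pi$ of degree less than $N$ with
\begin{equation*}
|\gamma'-\Pi|\leq\delta/20\quad\text{ on }Q.
\end{equation*}
Fewer than $1/\rho$ dyadic intervals are longer than $\rho$. It remains to count those contained in some $Q$.

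Let $I\subset Q$ be dyadic with $\ell(I)\geq\delta$. There is $t_0\in I$ with $|\gamma'(t_0)|\geq\delta$. Put $v:=\Pi(t_0)$, so that $|v|\geq19\delta/20$. Suppose that all complex roots of all non-zero components of $\Pi$ have distance at least $L|I|$ from $t_0$. For such a component $\Pi_j$ and $t\in I$ we have
\begin{equation*}
\left|\frac{\Pi_j(t)}{\Pi_j(t_0)}-1\right|
=\left|\prod_z\Big(1+\frac{t-t_0}{t_0-z}\Big)-1\right|\leq\frac14,
\end{equation*}
where $z$ runs through its roots with multiplicity. Hence $|\gamma'(t)-v|\leq|v|/4+\delta/20\leq|v|/2$ on $I$, and $I$ is regular.

So a non-regular dyadic $I\subset Q$ with $\ell(I)\geq\delta$ comes within distance $L|I|$ of one of at most $nN$ roots. For each dyadic size, at most $nN(2L+2)$ intervals do so. Since $\delta\leq\ell(I)\leq\|\gamma'\|\,|I|$, at most $C\log(2/\delta)$ sizes occur. Summing over the $1/\rho$ intervals $Q$ gives a total of at most $C\delta^{-1/N}\log(2/\delta)\leq C\delta^{-\eps}$.\hfill$\square$

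\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\begin{tabular}{@{}p{0.2\textwidth}p{0.75\textwidth}@{}}
$P_{x,y}X$ & paths from $x$ to $y$ with sitting instants\\
$\approx$, $\sim$ & retrace equivalence, thin homotopy\\
$\PP(X)$ & the groupoid of thin homotopy classes of paths\\
$\beta$, $\beta_J$ & a fixed smooth step from $0$ to $1$, and its rescaling to $J$\\
$c[a,b]$ & the part of a curve $c$ from $a$ to $b$, as a path\\
$\eta$, $\ell(I)$ & the height function of $\gamma$, the length of $\gamma|_I$\\
$I_i$, $\ell_i$, $e_i$ & the $i$-th crossing, its length, and its arc\\
$J_i$ & the standard interval to which $I_i$ is moved\\
$\Bun(X)$ & principal $G$-bundles with connection over $X$\\
$\Trans(X)$ & transport functors $\PP(X)\to\Tor$
\end{tabular}

\end{document}
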